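# Global Canonical Variables for the Molecular Dynamics of Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact canonical variables are constructed on the whole regular parameter space of antisymmetrized Gaussian wave packets, for any number of fermions. If widths and spins are dynamical, the kinetic energy has no exchange term in these variables. For a fixed width there is exactly one transformation which turns the kinematic part of the Lagrange function into the classical one and leaves distant packets in place. It is given by the limit of a gradient flow. The Pauli principle then appears as a star-shaped forbidden region of classical phase space. This region contains a hard core around every pair and is not determined by the two-body exclusion rule.

*PACS:* 02.70.Ns; 05.30.Fk; 24.10.Cn

*Keywords:* Fermion system; Molecular dynamics; Time-dependent variational principle; Canonical variables; Pauli principle

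## I. Introduction and Summary

Molecular dynamics can be extended to fermions by representing each particle by a wave packet and antisymmetrizing the product. The price is that the parameters of overlapping packets are no longer canonical. Collision terms, phase-space sampling and Pauli potentials, all borrowed from classical mechanics, then lose their usual justification.

Feldmeier and Schnack (2000) review this situation for Fermionic Molecular Dynamics (FMD) and Antisymmetrized Molecular Dynamics (AMD). In the many-body case they obtain canonical pairs only locally, from Darboux's theorem. For two packets of fixed width they discuss the global variables of Saraceno, Kramer and Fernandez (1983).

Ono *et al.* (1992) introduced the "physical coordinates" used in AMD. These give the oscillator quanta and the angular momentum their classical form, and they exhibit a forbidden region. They are not canonical once three packets overlap (Ono, 1999; see also Ono, 2019). Ono and Horiuchi (1996) remark that exact canonical coordinates exist mathematically, but that their form is unknown beyond two fermions of one kind. Hansson *et al.* (2001) computed phase-space volumes in one dimension, and Subramanyan *et al.* (2024) studied the corresponding two- and three-body trajectories.

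This article treats arbitrary particle number $N$. In Sec. II the regular parameter space of the Slater determinants is mapped canonically and one-to-one into that of distinguishable packets. The map is valid for dynamical widths and spins (Theorem 1).

Section III contains the main result (Theorem 2). For a fixed width, in any dimension, there is a distinguished and unique transformation. Its distance from the identity at low density is bounded independently of $N$, and its forbidden region can be described in some detail. Sections IV and V draw the consequences for the models and for their statistical properties.

The general tools come from symplectic geometry. Theorem 1 uses the deformation method of Moser (1965), which McDuff (1988) applied to obtain global Darboux coordinates on complete, simply connected Kähler manifolds of nonpositive curvature. The relation between logarithmic poles and removed regions is familiar from McDuff and Polterovich (1994). Constructing embeddings with a Liouville flow is also established (Eliashberg and Gromov, 1991; Opshtein, 2010). The main work here is to control this flow uniformly, near arbitrary multiple coincidences of packets and as clusters separate.

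The variables are defined by explicit differential equations and are not obtained in closed form. The proven hard-core radius depends on $N$, and its value is not computed.

## II. Time-dependent variational principle

### A. General remarks

We put $\hbar=1$. Let the single-particle states $|q\rangle$ depend holomorphically on $q$. For $Q=(q_1,\dots,q_N)$ let $\Psi=|q_1\rangle\wedge\dots\wedge|q_N\rangle$ be the Slater determinant, and define

$$K=\ln\|\Psi\|^2=\ln\det\langle q_k|q_l\rangle,\qquad K_0=\sum_k\ln\langle q_k|q_k\rangle,\qquad F=K-K_0 .$$

Then $F=\ln\det G$, where $G$ is the overlap matrix of the normalized packets. Hadamard's inequality gives $F\le0$.

We write $\partial$ and $\bar\partial$ for the gradients with respect to $Q$ and $\bar Q$. For real $f$ let

$$\theta_f=\tfrac i2(\partial f\cdot dQ-\bar\partial f\cdot d\bar Q),\qquad \omega_f=-d\theta_f .$$

The Lagrange function is $\mathcal L_0-\mathcal H$, with $\mathcal L_0\,dt=\theta_K$. The equations of motion are

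$$iC\dot Q=\bar\partial\mathcal H,\qquad C_{\mu\nu}=\bar\partial_\mu\partial_\nu K. \tag{1}$$

For product states $K_0$ and its matrix $C_0$ take the place of $K$ and $C$.

The quantity $\|v\|^2=\bar vCv$ is the squared norm of the part of $v\cdot\partial\Psi/\|\Psi\|$ orthogonal to $\Psi$. Hence $C\ge0$. Equation (1) defines a motion on the *regular set* $M$, where $\Psi\ne0$ and $C>0$.

A vector $v$ has $\|v\|=0$ only if every $v_k\cdot\partial|q_k\rangle$ lies in the span of the occupied states. Distinct Gaussians are linearly independent even with polynomial coefficients. Therefore $M$ contains all configurations of pairwise distinct Gaussians.

We shall use the following rule, which results from inserting $v$ into $\omega_f=i\sum\bar\partial_\mu\partial_\nu f\;dQ_\nu\wedge d\bar Q_\mu$:

$$(\bar\partial\partial f)\,v=\tfrac12\bar\partial g\quad\Longrightarrow\quad\iota_v\omega_f=-\theta_g . \tag{2}$$

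### B. From antisymmetrized to product states

Let $K_s=K-sF$ and $C_s=(1-s)C+sC_0$. Consider

$$\frac{dQ}{ds}=v=\tfrac12C_s^{-1}\bar\partial F,\qquad 0\le s\le1. \tag{3}$$

**Theorem 1.** *Assume that $C_0$ is a complete positive metric. For every $Q(0)=Q\in M$ the solution of (3) exists up to $s=1$. The map $Q\mapsto\tilde Q=Q(1)$ is a diffeomorphism of $M$ onto an open set. It transforms (1) into the equations of distinguishable packets,*

$$iC_0\,\dot{\tilde Q}=\bar\partial\tilde{\mathcal H},\qquad\tilde{\mathcal H}(\tilde Q)=\mathcal H(Q).$$

*Proof.* Since $C>0$ at the starting point, the solution exists up to some $s_0>0$. For $s\ge s_0$ we have $C_s\ge s_0C_0$. Along the solution

$$dF/ds=4\,\bar vC_sv\ge0 .$$

As $F\le0$, the integral of $\bar vC_sv$ is at most $|F(Q)|/4$. By the Schwarz inequality, the $C_0$-length of the path after $s_0$ is at most $(|F(Q)|/4s_0)^{1/2}$.

By completeness the path stays in a compact set. It avoids the zeros of $\Psi$ because $F$ increases. It therefore continues to $s=1$. Uniqueness and smooth dependence for (3) make the map a diffeomorphism onto its image.

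By (2), the Lie derivative of $\omega_{K_s}$ along $v$ is $-d\theta_F=\omega_F$. This cancels $\partial_s\omega_{K_s}=-\omega_F$. Hence the map pulls $\omega_{K_0}$ back to $\omega_K$, which is the assertion. ∎

### C. Conservation laws

Equation (3) is invariant under permutations of identical packets. It is also invariant under unitary single-particle transformations which map the family holomorphically onto itself. The generators of such transformations lose their exchange terms.

**Corollary.** *Let the observable $\hat g$ satisfy $-i\hat g|q\rangle=(y\cdot\partial+\gamma)|q\rangle$, with holomorphic $y(q)$ and $\gamma(q)$. Then*

$$\frac{\langle\Psi|\sum_k\hat g(k)|\Psi\rangle}{\langle\Psi|\Psi\rangle}=\sum_k\frac{\langle\tilde q_k|\hat g|\tilde q_k\rangle}{\langle\tilde q_k|\tilde q_k\rangle}. \tag{4}$$

*Proof.* Sum $y\cdot\partial$ and $\gamma$ over the particles. The expectation values in the determinant and in the product state are the real functions $\mathcal G=i(y\cdot\partial K+\gamma)$ and $\mathcal G_0=i(y\cdot\partial K_0+\gamma)$.

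The combination $\mathcal G_s=(1-s)\mathcal G+s\mathcal G_0$ obeys $\bar\partial\mathcal G_s=iC_sy$. Along (3), therefore,

$$\frac{d\mathcal G_s}{ds}=\mathcal G_0-\mathcal G+\mathrm{Re}\,(i\,y\cdot\partial F)=0 .\qquad∎$$

## III. Antisymmetrization with a fixed width

### A. General remarks

We now take coherent states $|z\rangle=e^{z\cdot\hat a^\dagger}|0\rangle$ with $z\in\mathbb C^d$. One spin-isospin species suffices, because the norm factorizes over species. We use the notation

$$Z=(z_1,\dots,z_N),\qquad r(Z)=\min_{k\ne l}|z_k-z_l|,\qquad |Z|_\infty=\max_k|z_k| .$$

Here $K_0=|Z|^2$ and $M=\{r>0\}$.

Let $\mathcal N$ and $\sigma^2$ be the mean and the variance of the total number of oscillator quanta. The number operator acts on $\Psi$ as $Z\cdot\partial$. Hence

$$\mathcal N=Z\cdot\partial K,\qquad\bar\partial\mathcal N=CZ,\qquad\sigma^2=\|Z\|^2 .$$

Put $\Phi=\mathcal N-K=Z\cdot\partial F-F$. The central object is the flow in an auxiliary time $\tau$,

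$$\frac{dZ}{d\tau}=X=\tfrac12C^{-1}\bar\partial K=\tfrac12Z+Y,\qquad Y=-\tfrac12C^{-1}\bar\partial\Phi . \tag{5}$$

The function $F$ is invariant under common translations in phase space. So are $C$, $\Phi$, $Y$ and $\sigma^2-\mathcal N=\bar Z\cdot\bar\partial\Phi$. Moreover $C$ acts as the identity on translation vectors, and so $\sum_kY_k=0$.

Direct differentiation along (5) gives

$$\frac{d\mathcal N}{d\tau}=\mathcal N,\qquad\frac{dK}{d\tau}=4\|X\|^2,\qquad\frac{d\Phi}{d\tau}=\sigma^2-\mathcal N-4\|Y\|^2 . \tag{6}$$

By (2), $\iota_Xd\theta_K=\theta_K$, and hence $\theta_K(X)=0$. The flow therefore multiplies $\theta_K$ by $e^\tau$. For distinguishable particles it is the dilation by $e^{\tau/2}$. This suggests defining

$$W(Z)=\lim_{\tau\to\infty}e^{-\tau/2}Z(\tau). \tag{7}$$

### B. Two-body space

For $N=2$ one has $F=\ln(1-e^{-\xi})$ with $\xi=|z_1-z_2|^2$. The flow is radial in $z_1-z_2$. The number of intrinsic quanta is $\frac\xi2\coth\frac\xi2$, and it grows like $e^\tau$. Thus

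$$W_1+W_2=z_1+z_2,\qquad W_1-W_2=\sqrt{\coth(\xi/2)}\;(z_1-z_2). \tag{8}$$

These are the variables of Saraceno *et al.* (1983). They fill the region $|W_1-W_2|^2>2$.

### C. Many-body space

**Theorem 2.** *For all $N\ge2$ and $d\ge1$ the following holds.*

*(i) The limit (7) exists on $M$ and is a diffeomorphism onto an open set $\Omega\subset\mathbb C^{dN}$. Identically, without any total time derivative,*

$$\mathcal L_0=\frac i2\sum_k\big(\bar W_k\cdot\dot W_k-\dot{\bar W}_k\cdot W_k\big). \tag{9}$$

*It is the only smooth map with this property for which $W-Z$ is bounded at large $r(Z)$.*

*(ii) It commutes with permutations, phase-space translations and $U(d)$. Furthermore*

$$\sum_kW_k=\Big\langle\sum_k\hat a(k)\Big\rangle,\qquad\sum_k\bar W_{k\alpha}W_{k\beta}=\Big\langle\sum_k\hat a^\dagger_\alpha(k)\hat a_\beta(k)\Big\rangle . \tag{10}$$

*(iii) There are constants $c_0$ and $r_0$, depending only on $d$, such that $|W-Z|_\infty\le c_0e^{-r(Z)^2/2}$ for $r(Z)\ge r_0$. If two groups of packets are translated infinitely far apart, their variables tend to those of the isolated groups.*

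*(iv) One has $\Omega=\{h>1\}$ for a function $h$ with $h(\lambda W)=\lambda^2h(W)$, $\lambda>0$. With $r_1=r_0+2$ and some $\rho=\rho(N,d)>0$,*

$$r(W)^2/r_1^2\le h(W)\le r(W)^2/\rho^2 . \tag{11}$$

*(v) For $w_1,\dots,w_d>0$ let $E_N(w)$ be the sum of the $N$ lowest levels $w\cdot n$, $n\in\mathbb N_0^d$. Then*

$$\inf_{W\in\Omega}\ \sum_{k,\alpha}w_\alpha|W_{k\alpha}|^2=E_N(w). \tag{12}$$

The proof needs four static estimates. Below, $c$ denotes positive constants which may change from line to line. Unless stated otherwise they depend only on $N$ and $d$.

#### 1. Static considerations

**Lemma 1.** *Let $L$ be an $n$-dimensional space of finite sums of states $p(\hat a^\dagger)|z\rangle$, with $p$ polynomial. Suppose $L$ is invariant under $\hat b=\bar e\cdot(\hat a-\zeta)$, where $|e|=1$ and $\zeta\in\mathbb C^d$. Let $A$ be the restriction of $\hat b$ to $L$, with eigenvalues $\lambda_j$. Then*

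$$0\le\mathrm{Tr}\,A^\dagger A-\sum_j|\lambda_j|^2\le\tfrac12n(n-1),\qquad\|A\|\le\max_j|\lambda_j|+n .$$

*Proof.* Let $\Pi$ project on $L$, and put $B=(1-\Pi)\hat b^\dagger\Pi$. From $[\hat b,\hat b^\dagger]=1$ and the invariance of $L$ we get $B^\dagger B=1-[A,A^\dagger]$. Thus $[A,A^\dagger]\le1$ and $\mathrm{Tr}\,B^\dagger B=n$.

Choose an orthonormal basis in which $A$ is upper triangular. The first $m$ diagonal elements of $[A,A^\dagger]$ add up to $\sum_{i\le m<j}|A_{ij}|^2$, which is therefore at most $m$. Summing over $m<n$ gives $\sum_{i<j}|A_{ij}|^2\le n(n-1)/2$. Both claims follow. ∎

Apply this to the occupied space and to each $\hat a_\alpha$. For a Slater determinant, $\sigma$ is the Hilbert–Schmidt norm of $(1-\Pi)\hat a^\dagger\!\cdot\hat a\,\Pi=\sum_\alpha B_\alpha A_\alpha$. We obtain

$$|Z|^2\le\mathcal N\le|Z|^2+c,\qquad\sigma\le c(1+|Z|),\qquad\Phi\ge-F\ge0 . \tag{13}$$

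The next estimate remains valid when packets inside a cluster nearly coincide.

**Lemma 2.** *Let the packets form clusters of diameter at most $D/8$, at mutual distances at least $D$, with $D$ sufficiently large. Let primes refer to $K'$, the sum of the functions $K$ of the isolated clusters. With $\epsilon=e^{-D^2/8}$,*

$$|K-K'|\le c\epsilon,\qquad|v\cdot\partial(K-K')|\le c\epsilon\|v\|',\qquad|\bar u(C-C')v|\le c\epsilon\|u\|'\|v\|' .$$

*Proof.* To each cluster assign the space spanned by its states $|z_k\rangle$ and $\hat a_\alpha^\dagger|z_k\rangle$. This space is invariant under $\hat a$ and has dimension at most $n=N(d+1)$.

Take unit vectors $\varphi$ and $\psi$ in the spaces of two different clusters. Choose members $\zeta$ and $\zeta'$ of these clusters, put $D'=|\zeta'-\zeta|$ and $e=(\zeta'-\zeta)/D'$, and define $\hat b$ as in Lemma 1. That lemma bounds $\hat b$ on the first space, and $\hat b-D'$ on the second, by $\eta=D/8+n$. For $\lambda>0$,

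$$|\langle\varphi|\psi\rangle|\le\|e^{\lambda\hat b^\dagger}\varphi\|\,\|e^{-\lambda\hat b}\psi\|=e^{\lambda^2/2}\|e^{\lambda\hat b}\varphi\|\,\|e^{-\lambda\hat b}\psi\|\le e^{\lambda^2/2-\lambda(D'-2\eta)} .$$

For $D\ge8n$ and $\lambda=D/2$ this is at most $\epsilon$.

Consider the natural map from the orthogonal direct sum of the cluster spaces into the single-particle space. Its $N$-th exterior power $T$ then satisfies $\|T^\dagger T-1\|\le c\epsilon$. Let $\Psi'$ be the determinant formed in the orthogonal sum. Then $K'=\ln\|\Psi'\|^2$, $\Psi=T\Psi'$, and the same relation holds for the first variations. This gives the first bound.

Normalize $\Psi'$ at the given point. Its variation along $v$ is $(v\cdot\partial K')\Psi'+\chi$, with $\chi\perp\Psi'$ and $\|\chi\|=\|v\|'$. Hence

$$v\cdot\partial(K-K')=\frac{\langle T\Psi'|T\chi\rangle}{\|T\Psi'\|^2},\qquad\|v\|^2=\frac{\|T\chi\|^2}{\|T\Psi'\|^2}-|v\cdot\partial(K-K')|^2 .$$

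The remaining bounds follow, the last one by polarization. ∎

**Lemma 3.** *There is $\kappa=\kappa(N,d)>0$ such that on all of $M$*

$$|\sigma^2-\mathcal N|\le c,\qquad\|Y\|^2\ge c^{-1}e^{\kappa\Phi}-c . \tag{14}$$

*Proof.* We use induction on $N$; the case $N=1$ is trivial. By translation invariance put $z_1=0$. Let $R$ be the diameter of the configuration. Note that $2\|Y\|=\sup_v|v\cdot\partial\Phi|/\|v\|$.

*Large diameter.* Among the intervals $[8^{-j-1}R,\,8^{-j}R)$, $0\le j\le N(N-1)/2$, one contains no pair distance. Call its upper end $D$. The relation $|z_k-z_l|<D/8$ is then transitive. It defines at least two clusters of the kind required in Lemma 2, with $D\ge8^{-N^2}R$.

By (13), $\|Z\|'\le cR$. Lemma 2 shows that $\mathcal N$, $\sigma^2$ and $\Phi$ differ from their primed values by $O(\epsilon R^2)$. Since $v\cdot\partial\Phi=\bar ZCv-v\cdot\partial K$, it also gives

$$|v\cdot\partial(\Phi-\Phi')|\le c\epsilon R\,\|v\|' .$$

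For $R$ above some $R_0$ these errors are small, and $\|Y\|\ge\frac12\|Y'\|'-1$. The quantities $\sigma'^2-\mathcal N'$, $\Phi'$ and $\|Y'\|'^2$ are sums over the clusters, and one cluster carries at least $\Phi'/N$. The induction hypothesis now gives (14), with a smaller $\kappa$.

*Diameter $R\le R_0$.* The first bound follows from (13). The second is an inequality of Łojasiewicz type.

The components of $\Psi$ in the oscillator basis are polynomials in $Z$. They generate an ideal whose zero set is $\{r=0\}$. We use the principalization theorem (Hironaka, 1964; Kollár, 2007). It provides a proper holomorphic map $\pi$ from a complex manifold onto $\mathbb C^{dN}$, biholomorphic over $M$, such that the pulled-back ideal is locally generated by a monomial $y^m$ in local coordinates $y$.

In such a chart $\Psi\circ\pi=y^m\tilde\Psi$, where $\tilde\Psi$ is holomorphic and nowhere zero. The image of $\Psi$ under the number operator is divisible by $y^m$ as well. Therefore $\mathcal N\circ\pi$ is smooth. The pulled-back metric is the smooth form $\bar\partial\partial\ln\|\tilde\Psi\|^2$, and

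$$\Phi\circ\pi=-\sum_jm_j\ln|y_j|^2+\text{a smooth function}.$$

Work on a relatively compact part of the chart. If $m=0$, then $\Phi$ is bounded and there is nothing to prove. Otherwise take the smallest $|y_j|$ with $m_j>0$, and let $v$ be the image of $\partial/\partial y_j$. Then

$$\|v\|\le c,\qquad|v\cdot\partial\Phi|\ge|y_j|^{-1}-c,\qquad e^\Phi\le c\,|y_j|^{-2\sum_im_i}.$$

This gives the second bound in the chart. Since $\pi$ is proper, finitely many charts suffice. ∎

**Lemma 4.** *(a) Fix $\Phi_*$ and let $M_*=\{F\ge-\Phi_*\}$. On $M_*$ the quantities $F$, $\Phi$, $C^{-1}$, $Y$ and their derivatives of any fixed order are bounded. If the packets form two groups at distance $D$, these quantities differ by $O(e^{-D^2/4})$ from those of the isolated groups. The constants may depend on $\Phi_*$.*

*(b) For $r=r(Z)\ge r_0$, the vector $Y$ and its Jacobian are bounded by $c\,e^{-r^2/2}$ in the norm $|\cdot|_\infty$ and the induced operator norm. Here $c$ and $r_0$ depend only on $d$. The same holds for higher derivatives, with constants that also depend on the order.*

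*Proof.* Consider a closed walk $k_1,\dots,k_n$ through the packets, with step lengths $\ell_j$. One has

$$G_{k_1k_2}\cdots G_{k_nk_1}=e^{-\Gamma},\qquad\Gamma=\sum_j\bar z_{k_j}\cdot(z_{k_j}-z_{k_{j+1}}),\qquad\mathrm{Re}\,\Gamma=\tfrac12\sum_j\ell_j^2 .$$

The function $\Gamma$ is quadratic and translation invariant. Hence $\Gamma$ and its derivatives are bounded by polynomials in $n$ and $\sum_j\ell_j$. It follows that $e^{-\Gamma}$ and $Z\cdot\partial e^{-\Gamma}=-\Gamma e^{-\Gamma}$, together with their derivatives up to order $p$, are bounded by

$$c_p^{\,n}\exp\Big(-\tfrac38\sum_j\ell_j^2\Big), \tag{15}$$

where $c_p$ depends only on $p$ and $d$.

(a) Expand $\det G$ in permutations, and these in cycles. Permutations which mix the two groups contain a step of length at least $D$. Also $\det G\ge e^{-\Phi_*}$, and the same bound holds for each group by Fischer's determinant inequality. This proves the claims for $F$, $\Phi$ and $C=1+\bar\partial\partial F$.

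A positive lower bound for $C$ follows by induction on $N$. At bounded diameter it follows from compactness modulo translations. At large diameter $R$, split the packets into two groups at distance at least $R/N$. The claims for $C^{-1}$ and $Y$ follow.

(b) For $r\ge1$, counting disjoint balls gives $\sum_{l\ne k}e^{-3|z_k-z_l|^2/8}\le c\,e^{-3r^2/8}$, with $c$ independent of $N$. For large $r$ we may thus expand $F=\mathrm{Tr}\ln G$ in powers of $G-1$, that is, in closed walks with $n\ge2$ steps.

Only walks through $k$ contribute to a derivative with respect to $z_k$ or $\bar z_k$, and each walk involves at most $n$ packets. By (15), such a derivative of $F$ or $\Phi$, summed in modulus over all further derivative indices, is at most

$$\sum_{n\ge2}\big(c\,e^{-3r^2/8}\big)^n\le c\,e^{-r^2/2}.$$

The Neumann series for $C^{-1}$ completes the proof. ∎

#### 2. Dynamical considerations

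We now prove Theorem 2.

*Step 1: existence of the limit.* By (6) and (13), $|Z(\tau)|^2\le\mathcal N(0)e^\tau$, while $K$ increases. On finite intervals the trajectory thus stays in a compact subset of $M$. It therefore exists for all $\tau\ge0$.

By (6) and (14), the function $x=e^{-\kappa\Phi}$ obeys $dx/d\tau\ge c^{-1}-cx$. Hence $\Phi\le\Phi_*$ for all $\tau\ge1$, with $\Phi_*$ *independent of the starting point*. By (13) the trajectory then lies in $M_*$, where $|Y|_\infty\le c_1$.

The vector $u=e^{-\tau/2}Z$ satisfies $du/d\tau=e^{-\tau/2}Y$. So the limit (7) exists, and

$$|Z(\tau)-e^{\tau/2}W|_\infty\le2c_1\quad(\tau\ge1),\qquad W(Z(\tau))=e^{\tau/2}W(Z). \tag{16}$$

*Step 2: the hard core.* Let $S$ be a set of $n\ge2$ packets with mean parameter $\zeta$. The determinant formed from $S$ alone has

$$\mathcal J=\mathcal N_S-n|\zeta|^2=\mathrm{Tr}\,\Pi_S(\hat a-\zeta)^\dagger\cdot(\hat a-\zeta)\ \ge\ n-1\ \ge\ 1$$

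intrinsic quanta. The inequality is the Pauli principle, since only one orbit has no quanta.

Under the flow of the isolated set, $\mathcal N_S$ and $|\zeta|^2$ both grow like $e^\tau$. Hence $d\mathcal J/d\tau=\mathcal J$ for that flow.

We also have $\mathcal J=\sum_{k\in S}|z_k-\zeta|^2+\Phi_S+F_S$. On $M_*$, as long as $S$ has diameter at most $1+4c_1$, both $\mathcal J$ and its gradient are therefore bounded by a constant $c_2$. Suppose in addition that all other packets are at distance at least $D_1$ from $S$. For sufficiently large $D_1\ge2$, Lemma 4(a) gives under the full flow

$$d\mathcal J/d\tau\ge\mathcal J-\tfrac12\ge\tfrac12\mathcal J . \tag{17}$$

Put $D_2=D_1+4c_1$, and fix $\Lambda\ge2$ with $\Lambda>c_2D_2$. Assume that $r(W)<\Lambda^{-N^2}$. As in Lemma 3, there is $s=\Lambda^{-j}$ with $0\le j\le N(N-1)/2$ such that no distance $|W_k-W_l|$ lies in $[s/\Lambda,s)$. The closest pair then belongs to a set $S$ whose $W$-diameter is less than $s/\Lambda$, and whose $W$-distance from the rest is at least $s$.

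By (16), the conditions for (17) hold throughout the interval $D_2/s\le e^{\tau/2}\le\Lambda/s$. During this interval $\mathcal J$ grows from at least $1$ to at least $\Lambda/D_2>c_2$, a contradiction. Therefore

$$r(W)\ge\rho:=\Lambda^{-N^2}. \tag{18}$$

In particular $r(Z(\tau))\to\infty$ along every trajectory.

*Step 3: the Lagrange function.* Start at a point with $r\ge r_0$, and enlarge $r_0$ if necessary. Lemma 4(b) gives $dr/d\tau\ge r/4$ almost everywhere, so that $r(\tau)\ge re^{\tau/4}$.

The Jacobian $Du$ with respect to the starting point satisfies $d(Du)/d\tau=DY\,Du$. Integrating this equation and the one for $u$ shows that both converge, and that

$$|W-Z|_\infty+\|DW-1\|_\infty\le c_0e^{-r^2/2}\le\tfrac12 , \tag{19}$$

with constants depending only on $d$. Higher derivatives converge in the same way, because the Gaussian decay dominates every power of $e^{\tau/2}$.

Let $\phi_\tau$ denote the flow. It multiplies $\theta_K$ by $e^\tau$, so

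$$u^*\theta_{K_0}=e^{-\tau}\phi_\tau^*(\theta_K-\theta_F)=\theta_K-e^{-\tau}\phi_\tau^*\theta_F .$$

The last term tends to zero, since $D\phi_\tau=O(e^{\tau/2})$ and $\partial F$ is bounded. Thus $W^*\theta_{K_0}=\theta_K$, which is (9), in the dilute region.

Every trajectory enters that region. The identity $W=e^{-\tau/2}W\circ\phi_\tau$ therefore extends smoothness and (9) to all of $M$. As $\omega_K$ is nondegenerate, $W$ is a local diffeomorphism.

*Step 4: injectivity and uniqueness.* Suppose $W(Z)=W(Z')$. By (16) the same holds for $Z(\tau)$ and $Z'(\tau)$. For large $\tau$ both points have $r\ge r_0+2$, and by (19) they differ by at most $1$ in $|\cdot|_\infty$. On the segment between them $\|DW-1\|_\infty\le\frac12$. So they coincide, and $Z=Z'$.

Let $\tilde W$ be another smooth map satisfying (9). The relation $\iota_Xd\theta_K=\theta_K$ determines $X$, so $\tilde W$ carries $X$ into the dilation field. Thus $\tilde W(Z)=e^{-\tau/2}\tilde W(Z(\tau))$. If $\tilde W-Z$ is bounded at large $r$, the right side tends to $W(Z)$. This proves (i).

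*Step 5: symmetries and separability.* Equation (5) is covariant under permutations and under $U(d)$. A translation $\zeta$ of the starting point translates $Z(\tau)$ by $e^{\tau/2}\zeta$, and hence $W$ by $\zeta$.

The first relation in (10) follows from $\sum_kY_k=0$. For the second, evaluate (9) on the motion $\dot z_k=-igz_k$ with a Hermitian matrix $g$. The left side is $\langle\sum_k\hat a^\dagger(k)g\,\hat a(k)\rangle$. By covariance the right side is $\sum_k\bar W_kgW_k$. This proves (ii).

The bound in (iii) is contained in (19). When two groups recede, Lemma 4(a) and continuous dependence show that the flow up to any fixed $\tau$ tends to that of the isolated groups. By (16), the remainder $|W-u(\tau)|_\infty$ is at most $2c_1e^{-\tau/2}$, uniformly in the separation. Letting $\tau\to\infty$ proves (iii).

*Step 6: the allowed region.* If $r(W')\ge r_1$, then by (19) the map $Z\mapsto W'+Z-W(Z)$ is a contraction of the ball $|Z-W'|_\infty\le1$. So $W'\in\Omega$.

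By (16), $\Omega$ is mapped into itself by dilations with factor at least $1$. Define

$$h(W)=\sup\{\lambda>0:\ \lambda^{-1/2}W\in\Omega\},$$

with $h=0$ if the set is empty. Since $\Omega$ is open, $\Omega=\{h>1\}$. The inclusions $\{r\ge r_1\}\subset\Omega\subset\{r\ge\rho\}$ give (11).

By (10), the sum in (12) is the expectation value of $\sum_{k,\alpha}w_\alpha\hat a_\alpha^\dagger(k)\hat a_\alpha(k)$. It is therefore at least $E_N(w)$.

For the converse, note that a set of $N$ lowest multi-indices $n$ is closed under lowering any component. Place the packets at the points $z=\delta\,n$ of this set. Divided differences of these packets span the occupied space. As $\delta\to0$ they tend to the states $(\hat a^\dagger)^n|0\rangle$, together with their energy matrix elements. The energy thus tends to $E_N(w)$. This proves (iv) and (v). ∎

#### Résumé

1. For any number of overlapping packets of fixed width, the classical form (9) of the Lagrange function can be restored in exactly one way that leaves distant packets in place.
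2. All configurations with $r(W)\ge r_1$ are allowed, with $r_1$ independent of $N$. All those with $r(W)<\rho$ are forbidden.
3. The largest forbidden ellipsoids of the form (12) are fixed by the ground states of the oscillator shell model.

## IV. Models in nuclear and atomic physics

### A. Fermionic Molecular Dynamics

An FMD packet is $\exp\{-(\vec x-\vec b)^2/2a\}$ times a spinor, with $\vec b=\vec r+ia\vec p$ and $a=a_R+ia_I$. Translations, boosts, dilations, free propagation and spin rotations act transitively and isometrically on this family. So $C_0$ is complete, and Theorem 1 applies.

For a single packet the canonical pairs are $(\vec r,\vec p)$ and $(a_I,3/4a_R)$ (Feldmeier and Schnack, 2000), together with the usual spin sphere. The same expressions in $\tilde Q$ are therefore canonical for $N$ fermions.

The corollary applies to position, momentum, orbital angular momentum and spin. It also applies to $\hat{\vec x}^{\,2}$ and $\hat{\vec k}^{\,2}$, which act on the Gaussians through $\partial/\partial a$ and $\partial/\partial\vec b$. In particular, at any phase-space density the kinetic energy is

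$$\mathcal T=\sum_k\Big(\frac{\tilde p_k^{\,2}}{2m}+\frac3{4m\,\tilde a_{Rk}}\Big). \tag{20}$$

In these variables the Pauli principle acts only through the restricted domain and through the potential energy. The potential energy retains its many-body exchange terms.

### B. Antisymmetrized Molecular Dynamics

For the width $a_0$ write $W_k=(\vec R_k/\sqrt{a_0}+i\sqrt{a_0}\,\vec P_k)/\sqrt2$. As long as a solution of (1) remains in $M$, it obeys

$$\dot{\vec R}_k=\frac{\partial\mathcal H}{\partial\vec P_k},\qquad\dot{\vec P}_k=-\frac{\partial\mathcal H}{\partial\vec R_k}$$

exactly. Each evaluation of the right side of (5) requires one linear system with the same matrix $C$ as in (1).

The construction also gives an exact test for Pauli blocking. Let a final configuration $W'$ with $r(W')>0$ be proposed. Dilate it by $e^{\tau/2}$ until $r\ge r_1$, invert by the contraction of Step 6, and integrate (5) backwards. By (16), $W'$ is allowed precisely when the backward solution stays in $M$ for the time $\tau$. Its end point is then the required Slater determinant.

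### C. Pauli potentials

The state $\Psi$ is an eigenstate of $\sum_k\hat a(k)\cdot\hat a(k)$, with eigenvalue $\sum_kz_k\cdot z_k$. Together with (10) this gives, for a fixed width,

$$\mathcal T=\sum_k\frac{P_k^2}{2m}+\frac{dN}{4ma_0}+\frac1{2ma_0}\,\mathrm{Re}\sum_k\big(W_k\cdot W_k-z_k\cdot z_k\big). \tag{21}$$

The last term is the exact Pauli potential belonging to these canonical variables.

The two-body rule does not determine the forbidden region. Let $W_1,W_2,W_3$ form an equilateral triangle with squared side $s$, centered at the origin of the first phase plane. Then $\sum_k|W_k|^2=s$. With $w_1=1$ and all other $w_\alpha>2$, Eq. (12) requires $s\ge3$.

For $2<s<3$, therefore, every pair is allowed by (8), but the triple is forbidden. The argument uses only (10), so it applies to any coordinates with that property.

## V. Statistical properties

By (9), the Liouville measure of the fixed-width dynamics is flat:

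$$\det C\,\prod_kd^{2d}z_k=\prod_kd^{2d}W_k .$$

The Gibbs integral of this dynamics is thus that of classical particles confined to $\Omega$,

$$\frac1{N!}\int_{h(W)>1}\prod_k\frac{d^{2d}W_k}{\pi^d}\;e^{-\mathcal H/T}. \tag{22}$$

Propose random moves in $W$ symmetrically, reject them if $h\le1$, and otherwise accept them by the Metropolis rule. This satisfies detailed balance for (22) exactly, without any Jacobian. Equation (22) describes the invariant measure of the variational motion and should not be confused with the quantum trace.

In an isotropic oscillator matched to the width, the energy in oscillator units, without the zero-point term, is $E=\sum_k|W_k|^2$. The density of states is the classical one multiplied by the allowed fraction of this sphere,

$$f(E)=\mathrm{Prob}\{h(\hat W)>1/E\},$$

where $\hat W$ is uniformly distributed on the unit sphere. The function $f$ is nondecreasing. It vanishes below the shell-model energy by (12), and it tends to $1$ by (11).

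#### Résumé

1. With dynamical widths, the kinetic energy is exactly that of distinguishable packets. With a fixed width, the exchange contribution is the last term of (21).
2. The Liouville measure of AMD is the classical one, restricted by the single inequality $h(W)>1$.
3. It remains open whether the hard-core radius $\rho$ can be chosen independently of $N$.
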